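\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\we}{\wedge}
\newcommand{\G}{\Gamma}
\newcommand{\tsl}{\widetilde{SL}(2,\mathbb{R})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\grad}{grad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Generalized Calabi-Eckmann threefolds]{On the deformation of generalized Calabi-Eckmann threefolds to locally homogeneous ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belgun proved that a compact generalized Calabi-Eckmann threefold of generic type can be deformed to a quotient of a product of two $3$-dimensional Lie groups with a left-invariant hermitian structure. We give a short, self-contained proof. The deformation comes from a Poisson equation, solved on the threefold rather than on the Sasakian factors of its universal covering, and from an explicit change of weights. Neither the list of cocompact isometry groups of surfaces nor the classification of compact Sasakian $3$-manifolds is needed.
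\end{abstract}

\maketitle

\section{Introduction}

A hermitian threefold $(M,J,g)$, with K\"ahler form $\omega:=g(J\cdot,\cdot)$, has a \emph{Lee form} $\theta$, determined by
\begin{equation}\label{lee}
\omega\we d\omega=-2\theta\we\omega^2,
\end{equation}
and a \emph{characteristic} (or Bismut) \emph{connection}, the only hermitian connection whose torsion is a $3$-form. We write $J\theta:=-\theta\circ J$. The following class was introduced by Belgun \cite{B}. It contains the manifolds $S^3\times S^3$ of Calabi and Eckmann \cite{ce}.

\begin{defi}\label{gce}
The structure $(J,g)$ is \emph{generalized Calabi-Eckmann (GCE)} if its characteristic torsion is parallel, $\theta\ne0$, $d\theta$ has type $(1,1)$, and $d\omega=c\,d(\theta\we J\theta)$ for a constant $c>0$. It is \emph{of generic type} if moreover $d\theta\neq0$.
\end{defi}

Zhao and Zheng later showed that the GCE threefolds are exactly the non-balanced ones with parallel characteristic torsion \cite{zz1}, and described their universal coverings \cite{zz2}. In the generic case the covering is a product of two Sasakian $3$-manifolds, up to a modification with constant coefficients. The main result of \cite{B}, Theorem 4.5 there and Theorem \ref{main} below, states that a compact quotient of such a product can be deformed to a locally homogeneous one.

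The difficulty is that $\pi_1(M)$ need not act discretely on the factors, while the deformation has to commute with it. The proof in \cite{B}, the only one we know of, treats two cases. A non-compact factor is shown to fiber over $\C$ or over the upper half-plane $\mathbf H$. The closed cocompact isometry groups of these surfaces are then listed, and an invariant primitive of a certain $2$-form is constructed for each group in turn. For a compact factor, the proof appeals to the classification of Sasakian structures on $S^3$ \cite{lck}, \cite{cr}, \cite{s3}, which rests on the classification of compact complex surfaces.

We keep Belgun's plan of uniformizing the space of Reeb orbits of each factor and then correcting the contact form. Three things make the argument shorter.
\begin{enumerate}
\item The invariant primitive is obtained from a Poisson equation on the compact manifold $M$, whose solution automatically depends on one factor only (Lemma \ref{poisson}). No list of groups is needed.
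\item One fundamental group computation determines the orbit space, for compact and non-compact factors together (Lemma \ref{orbits}).
\item If there are exceptional orbits, the same Poisson equation makes the factor \emph{locally} isomorphic to a weighted sphere. This suffices to remove the weights by an explicit formula, visibly invariant under $\pi_1(M)$.
\end{enumerate}
Besides textbook facts on Lie groups and their actions, we use only the uniformization of simply connected Riemann surfaces, and the solvability of $\Delta u=f$ on a compact manifold when $\int f=0$.

Several ingredients are well known, and are reproved for completeness. The two types of Sasakian deformations are those of \cite{lck}, \cite{cr}; for the first type and the weighted spheres see also \cite{tak}, \cite{go}. The approximation by periodic Reeb fields is due to Rukimbira \cite{ruk}, and the count of exceptional orbits goes back to Seifert \cite{sei}. Weighted spheres also serve as models for the orbit spaces in \cite{gg}. Lemma \ref{const} is the $3$-dimensional case of a theorem of Tanno \cite{tan} (see also \cite{man}). The facts collected in Proposition \ref{prod} come from \cite{mor} and \cite{B}.

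Section \ref{sas} contains the Sasakian preliminaries, Section \ref{products} deals with products, and the theorem is proved in Section \ref{compact}. All manifolds are connected.

\section{Sasakian geometry: deformations and standard models}\label{sas}

\begin{defi}
A \emph{Sasakian structure} on a $3$-manifold $N$ consists of a contact form $\eta$, with Reeb field $\xi$, and a $\xi$-invariant complex structure $J$ on $H:=\ker\eta\simeq TN/\R\xi$, such that the \emph{transverse metric} $h:=\frac12d\eta(\cdot,J\cdot)$ is positive definite on $H$. The Sasakian metric is $\eta^2+h$.
\end{defi}

We set $J\xi:=0$ and denote by $\Aut(N)$ the group of diffeomorphisms preserving $\eta$ and $J$. A form is \emph{basic} if it is $\xi$-invariant and its contraction with $\xi$ vanishes. Basic $2$-forms are multiples of $d\eta$, and basic $3$-forms are zero.

Locally there are coordinates $(t,z)\in\R\times\C$ in which $\xi=\partial_t$ and $h$ is a conformal metric in the variable $z$, with area form $\frac12d\eta$. Its Gauss curvature $\kappa$ is the \emph{transverse curvature}. If $\vartheta$ is a local basic $(1,0)$-form with $h=|\vartheta|^2$, the structure equations of $h$ read
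\begin{equation}\label{str}
d\eta=i\vartheta\we\bar\vartheta,\qquad d\vartheta=i\beta\we\vartheta,\qquad d\beta=\tfrac\kappa2\,d\eta,
\end{equation}
with $\beta$ a real basic $1$-form.

\begin{rem}\label{local}
The transverse metric determines the structure locally. Indeed, if two structures have the same $h$ in coordinates $(t,z)$ as above, then $\eta-\eta'$ is closed and basic, so it is locally $dk$ for a function $k(z)$. The map $(t,z)\mapsto(t+k(z),z)$ is then an isomorphism, and it preserves $z$.
\end{rem}

We use two ways of deforming a Sasakian structure.

\emph{First type.} Let $\zeta$ be a vector field preserving $\eta$ and $J$, with $\eta(\zeta)>0$. The form $\eta/\eta(\zeta)$ is $\zeta$-invariant and equals $1$ on $\zeta$. Together with the same pair $(H,J)$, it is therefore a Sasakian structure with Reeb field $\zeta$.

\emph{Second type.} Let $\alpha$ be a basic $1$-form such that $d(\eta+\alpha)=f\,d\eta$ with $f>0$. Together with the same $J$ on $TN/\R\xi$, the form $\eta+\alpha$ is a Sasakian structure with Reeb field $\xi$ and transverse metric $fh$.

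Using $(1-s)\xi+s\zeta$, resp.\ $s\alpha$, for $s\in[0,1]$, we join the old structure to the new one by a path. This path is invariant under all automorphisms preserving $\zeta$, resp.\ $\alpha$.

\medskip
The standard contact form $\sigma:=\mathrm{Im}(\bar z_1dz_1+\bar z_2dz_2)$ of $S^3\subset\C^2$ is Sasakian, with $\kappa=4$. For $a,b>0$, the \emph{weighted sphere} is its deformation of the first type
\[
\sigma_{a,b}:=\frac{\sigma}{a|z_1|^2+b|z_2|^2},
\]
with Reeb flow $(e^{iat}z_1,e^{ibt}z_2)$. For coprime positive integers $p,q$, the Reeb orbits of $\sigma_{p,q}$ are the fibers of
\[
w:=z_1^q/z_2^p:S^3\to\CP.
\]
Near $w=0$ we have $w=z^q$, and near $w=\infty$ we have $1/w=z^p$, for suitable transverse holomorphic coordinates $z$. Elsewhere $w$ itself is such a coordinate. We denote by $h_{p,q}$ the transverse metric of $\sigma_{p,q}$, viewed on $\CP$. It is invariant under the rotations $w\mapsto e^{is}w$, since these are induced by diagonal unitary matrices.

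\begin{lem}\label{const}
A complete, simply connected Sasakian $3$-manifold $N$ with constant $\kappa$ is isomorphic to $SU(2)$, $Nil_3$ or $\tsl$ with a left-invariant Sasakian structure, according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. Moreover, $\dim\Aut(N)=4$.
\end{lem}

\begin{proof}
By (\ref{str}), locally $\beta-\frac\kappa2\eta=d\varphi$. Replacing $\vartheta$ by $e^{-i\varphi}\vartheta$, which need not be basic, we get
\begin{equation}\label{mc}
d\eta=i\vartheta\we\bar\vartheta,\qquad d\vartheta=\tfrac{i\kappa}2\,\eta\we\vartheta .
\end{equation}
If $e^{i\psi}\vartheta$ is another solution, then $d\psi\we\vartheta=0$, so the real function $\psi$ is constant. As $N$ is simply connected, a global solution $\vartheta$ exists.

Now (\ref{mc}) are the Maurer-Cartan equations of the simply connected group $G$ named in the statement. Hence, for every $x\in N$, there is a map $N\to G$ which sends $x$ to $1$ and pulls back the left-invariant coframe to $(\eta,\vartheta)$. It is a local isometry and $N$ is complete, so it is a covering, thus a diffeomorphism. Since $x$ and the constant $\psi$ are arbitrary, $\Aut(N)$ is transitive on the $4$-dimensional bundle of unit vectors of $H$. It acts freely there, because an isometry is determined by its $1$-jet at a point.
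\end{proof}

\section{Modified Sasakian products and their characteristic torsion}\label{products}

Let $(M_j,\eta_j,J_j)$, $j=1,2$, be Sasakian $3$-manifolds. The tangent bundle of $M_1\times M_2$ is $E\oplus H_1\oplus H_2$, where $E:=\R\xi_1\oplus\R\xi_2$.

\begin{defi}
Let $a_1,a_2>0$ be constants, and let $(J_E,g_E)$ be a hermitian structure on $E$ with constant coefficients in the frame $\xi_1,\xi_2$. The \emph{modified Sasakian product} with these \emph{parameters} is $M_1\times M_2$ endowed with
\[
J:=J_E+J_1+J_2,\qquad g:=g_E+a_1h_1+a_2h_2.
\]
\end{defi}

The usual Sasakian product is the case where $a_1=a_2=1$ and $\xi_1$, $\xi_2=J\xi_1$ are orthonormal. Changing the parameters is what \cite{B} calls a \emph{parallel modification}.

\begin{prop}\label{prod}
A modified Sasakian product is GCE of generic type. Its group of holomorphic isometries is $\Aut(M_1)\times\Aut(M_2)$.
\end{prop}

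\begin{proof}
The $(1,0)$-forms are spanned by $\vartheta_1$, $\vartheta_2$ and $\tau:=\eta_1+\mu\eta_2$, for a constant $\mu\in\C\smallsetminus\R$. By (\ref{str}), their differentials lie in the ideal generated by $\vartheta_1,\vartheta_2$, so $J$ is integrable. For some constant $b\ne0$ we have
\[
\omega=b\,\eta_1\we\eta_2+\tfrac12(a_1d\eta_1+a_2d\eta_2),
\]
and (\ref{lee}) gives $\theta=\frac b2(\eta_1/a_2-\eta_2/a_1)$. Thus $d\theta$ is a non-zero $(1,1)$-form. Also $\theta\we J\theta=|\theta|^2b\,\eta_1\we\eta_2$, whence $d\omega=|\theta|^{-2}d(\theta\we J\theta)$, with $|\theta|$ constant.

Let $\nabla^0$ be the product of the Tanaka-Webster connections: the $\xi_j$ are parallel, and on $H_j$ it is the lift of the Levi-Civita connection of $h_j$. Its torsion is $\sum d\eta_j\otimes\xi_j$. The form $\xi_j^\flat:=g(\xi_j,\cdot)$ is a constant combination of $\eta_1,\eta_2$. The connection
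\[
\nabla:=\nabla^0+\sum_j\frac2{a_j}\,\xi_j^\flat\otimes J_j
\]
preserves $\xi_j,\eta_j,J_j,h_j$, hence also $J$, $g$, $\xi_j^\flat$ and $d\eta_j$. Since $2g(J_j\cdot,\cdot)=a_jd\eta_j$, its torsion is the $3$-form $\sum\xi_j^\flat\we d\eta_j$. So $\nabla$ is the characteristic connection, and its torsion is parallel.

Finally, a holomorphic isometry preserves $\theta$ and $J\theta$, and therefore their constant combinations $\eta_1,\eta_2$. It then preserves $TM_1=\ker\eta_2\cap\ker d\eta_2$, and likewise $TM_2$, so it is a pair of Sasakian automorphisms. The converse is clear.
\end{proof}

\section{Compact threefolds of generic type}\label{compact}

If $M$ is covered by a modified Sasakian product, Proposition \ref{prod} shows that $\xi_1,\xi_2$ descend to $M$. Its \emph{elliptic pre-complex structure} consists of the action of $\C$ generated by $\xi_1$ and $J\xi_1$, together with the complex structure induced by $J$ on $TM/E$.

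\begin{thm}[{Belgun \cite[Theorem 4.5]{B}}]\label{main}
Let $(M^6,J,g)$ be a compact GCE manifold of generic type whose universal covering $\tilde M$ is, possibly after a parallel modification, the product of two Sasakian $3$-manifolds $M_1,M_2$. Then a smooth path of GCE structures of generic type on $M$ joins $(J,g)$ to a structure $(J',g')$ such that:
\begin{enumerate}
\item $(\tilde M,J',g')$ is a Lie group $G=G_1\times G_2$, with $G_j\in\{SU(2),\tsl,Nil_3\}$, and $(J',g')$ is left-invariant. It is the product of left-invariant Sasakian structures, with the same parameters as $(J,g)$.
\item $\pi_1(M)$ acts on $G$ through the automorphism group $\Aut(G_1)\times\Aut(G_2)$ of this Sasakian product, which has dimension $8$.
\item If $M_1$ and $M_2$ are both non-compact, the elliptic pre-complex structure is constant along the path.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prod}, $\pi_1(M)\subset\Aut(M_1)\times\Aut(M_2)$. Let $\G_j$ be its projection to $\Aut(M_j)$. The $\G_j$-translates of a compact set cover the simply connected manifold $M_j$, so every $\G_j$-invariant metric is complete. With the parameters kept fixed, any $\G_j$-invariant Sasakian structures on the two factors define a GCE structure of generic type on $M$, again by Proposition \ref{prod}. In view of Lemma \ref{const}, it is enough to prove the following claim for $(N,\G):=(M_1,\G_1)$, and then to exchange the factors.

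\smallskip
\noindent\emph{Claim. A path of $\G$-invariant Sasakian structures on $N$ leads from the given one to one of constant transverse curvature. If $N$ is non-compact, a deformation of the second type suffices.}
\smallskip

Assertion (3) follows because deformations of the second type change neither $\xi$ nor the complex structure of $TN/\R\xi$. Our paths will have finitely many smooth pieces, and become smooth after reparametrization.

We first show that the transverse metric can be prescribed, up to scale, in its conformal class.

\begin{lem}\label{poisson}
Consider any $\G$-invariant Sasakian structure on $N$, and a $\G$-invariant basic function $f>0$. Then there is a $\G$-invariant deformation of the second type with transverse metric $\lambda fh$, for some constant $\lambda>0$.
\end{lem}

\begin{proof}
Give $M$ the metric induced by the Riemannian product $N\times M_2$, and write $\Delta=\operatorname{div}\grad=\Delta_1+\Delta_2$ accordingly. The function $f$ descends to $M$. Choose $\lambda$ so that $\lambda f$ has mean value $1$, and solve on $M$
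\[
\Delta u=\lambda f-1,\qquad \int_Mu=0.
\]
The operators $\xi$ and $\Delta_2$ are defined on $M$, commute with $\Delta$, and annihilate the right hand side. Hence $\xi u$ and $\Delta_2u$ are harmonic, thus constant. The first one vanishes at a maximum of $u$, so $\xi u=0$. As the second one is constant, the component $\grad_2u$ of the gradient along $M_2$ satisfies
\[
\int_M|\grad_2u|^2=-\int_Mu\,\Delta_2u=0.
\]
Therefore $u$ is a basic, $\G$-invariant function on $N$.

The $1$-form $\alpha:=\iota_{\grad u}\,d\eta$ on $N$ is basic and $\G$-invariant as well. The volume form of $N$ is $\frac12\eta\we d\eta$, and $\iota_{\grad u}(\eta\we d\eta)=-\eta\we\alpha$. Differentiating, we get $(\Delta u)\,\eta\we d\eta=\eta\we d\alpha$. So $d\alpha=(\Delta u)\,d\eta$, that is, $d(\eta+\alpha)=\lambda f\,d\eta$.
\end{proof}

To choose $f$ we need the space of Reeb orbits. The group $\Aut(N)$ is closed in the isometry group, so it is a Lie group acting properly, and the Reeb flow $\Phi$ lies in its center. Like any one-parameter subgroup, $\Phi$ is either a closed copy of $\R$, or its closure is a torus $T$.

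In the latter case $T$ is central too. For $\zeta$ in its Lie algebra the function $\eta(\zeta)$ is then $\G$-invariant, so by cocompactness it is positive when $\zeta$ is close to $\xi$. We choose such a $\zeta$ generating a circle, and perform the corresponding deformation of the first type. From now on, then, \emph{either $\Phi\simeq\R$ acts properly and the structure has not been changed, or $\Phi\simeq S^1$.}

The stabilizer in $\Phi$ of a point $x$ is a finite cyclic group $\Z_m$. Consisting of isometries that preserve $\xi$, it acts faithfully on $H_x$. A slice at $x$ is thus a disc, with a transverse holomorphic coordinate $z$ on which $\Z_m$ acts by the $m$-th roots of unity. The functions $z^m$ are the charts of a Riemann surface $\Sigma:=N/\Phi$. We call $m$ the \emph{order} of the corresponding point of $\Sigma$. The points of order $m>1$, or \emph{cone points}, form a discrete set, and over its complement the projection $P:N\to\Sigma$ is a principal $\Phi$-bundle. The group $\Aut(N)$ acts holomorphically on $\Sigma$ and preserves the orders.

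\begin{lem}\label{orbits}
One of the following holds:
\begin{enumerate}
\item[(a)] $\Phi\simeq\R$, $\Sigma$ is $\C$ or $\mathbf H$, and there are no cone points;
\item[(b)] $\Phi\simeq S^1$, $\Sigma$ is $\CP$, $N$ is compact, and there are at most two cone points. If there are two, their orders are coprime.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\subset\Sigma$ be a finite set. For $y\in A$, let $m_y$ be its order and $\gamma_y$ a small loop around it. The map
\[
P_*:\pi_1(N\smallsetminus P^{-1}A)\to\pi_1(\Sigma\smallsetminus A)
\]
is onto, since loops can be moved off the cone points and the fibers are connected. As $N$ is simply connected, the left hand group is normally generated by the meridians of the removed orbits. These are boundaries of slices, and project to $\gamma_y^{m_y}$. Hence
\[
Q_A:=\pi_1(\Sigma\smallsetminus A)\big/\langle\!\langle\,\gamma_y^{m_y},\ y\in A\,\rangle\!\rangle\quad\text{is trivial.}
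\]
For $A=\emptyset$ this says that $\Sigma$ is simply connected, so it is $\C$, $\mathbf H$ or $\CP$.

If $\Sigma$ is $\C$ or $\mathbf H$, then $Q_{\{y\}}=\Z_{m_y}$, so there are no cone points. The base being contractible, $N\simeq\Phi\times\Sigma$, and thus $\Phi\simeq\R$.

Let $\Sigma=\CP$. For two cone points, $Q_A$ is cyclic of order the greatest common divisor of their orders, so these are coprime. For three cone points, $Q_A$ would map onto the non-trivial group generated by the rotations through $2\pi/m_y$ about the vertices of a spherical, euclidean or hyperbolic triangle with angles $\pi/m_y$. So there are at most two. Finally, if $\Phi$ were $\R$, it would act freely and $P$ would have a section, on which $d\eta$ would be an exact area form, against Stokes' theorem. So $\Phi\simeq S^1$, and $N$ is compact.
\end{proof}

Suppose first that there are no cone points. Then $\G$ preserves a conformal metric of constant curvature on $\Sigma$:
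\begin{itemize}
\item On $\mathbf H$, take the Poincar\'e metric.
\item On $\C$, take the euclidean one. An element $w\mapsto aw+b$ of $\G$ with $a\ne1$ has a fixed point and preserves $h$, so $|a|=1$.
\item On $\CP$, the compact group $\Aut(N)$ acts through a compact subgroup $K$ of $PSL(2,\C)$. This is conjugate to a subgroup of $PSU(2)$, so it preserves a round metric.
\end{itemize}
We write this metric as $fh$, and Lemma \ref{poisson} gives constant transverse curvature. If $N$ is non-compact we are in case (a), where no deformation of the first type was made. This proves the Claim in the absence of cone points.

Suppose now that there are cone points, so that we are in case (b). Their orders being distinct, each is fixed by the compact group $K$ just considered. Choose a coordinate $w$ on $\Sigma=\CP$ with a cone point at $\infty$, and let $p$ be its order. Then $K$ is a compact group of affine maps of $\C$, so it fixes the barycenter of an orbit. Put the origin at the second cone point if there is one, and at this barycenter otherwise, and let $q\ge1$ be the order of the origin. Now $p,q$ are coprime, and $\G$ acts by rotations $w\mapsto e^{is}w$.

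The map $w:N\to\CP$ has the same local forms as $w:S^3\to\CP$ in Section \ref{sas}, namely $w=z^q$ over $0$ and $1/w=z^p$ over $\infty$. Hence $h_{p,q}$ pulls back to $fh$, where $f$ is smooth, positive, basic and $\G$-invariant. By Lemma \ref{poisson}, we can deform to a structure $(\eta,J)$ with transverse metric $\lambda h_{p,q}$. By Remark \ref{local}, it is locally isomorphic to $(S^3,\lambda\sigma_{p,q})$, by maps that preserve $w$.

On $S^3$, the function $F:=p|z_1|^2+q|z_2|^2$ depends only on $|w|$. It therefore defines a $\G$-invariant function $F$ on $N$, which is smooth because of these local isomorphisms. Keeping $(H,J)$ fixed, consider the $\G$-invariant forms
\[
\eta^{(s)}:=\frac{F}{(1-s)F+s}\,\eta,\qquad s\in[0,1].
\]
The same local isomorphisms identify $\eta^{(s)}$ with $\lambda\sigma_{(1-s)p+s,\,(1-s)q+s}$. So all these structures are Sasakian, $\eta^{(0)}=\eta$, and $\eta^{(1)}$ is locally $\lambda\sigma$, which has constant transverse curvature. This proves the Claim, and the theorem.
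\end{proof}

\begin{rem}
The proof gives slightly more than (3). In Lemma \ref{poisson} we have $\alpha=2J\,du$, which is congruent to $2i\,du$ modulo $\vartheta_1$. So the deformation replaces the $(1,0)$-form $\tau$ of Proposition \ref{prod} by $\tau+2i\,du$, modulo $\vartheta_1$. Let $V$ be the constant real combination of $\xi_1,\xi_2$ with $\tau(V)=2i$. Since $Vu=0$, the map $x\mapsto\exp(u(x)V)\,x$ is a diffeomorphism of $M$. It preserves the lines spanned by $\vartheta_1$ and $\vartheta_2$, and pulls back $\tau$ to $\tau+2i\,du$. Hence the old and the new complex structure are isomorphic. If both factors are non-compact, the complex manifold $(M,J)$ itself therefore carries a locally homogeneous GCE metric.
\end{rem}

\end{document}
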